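# A bound for the graph complement conjecture via transversality and vertex elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that two real symmetric $n\times n$ matrices must have complementary patterns of nonzero entries off the diagonal. How small can the sum of their ranks be made? The graph complement conjecture asserts that at most $n+2$ is always achievable. We do not settle the conjecture. We prove that at most $1.29n+2$ is always achievable, even with positive-semidefinite matrices having the Strong Arnold Property. To our knowledge, the best coefficient stated in the literature is $\sqrt2$, and the best that follows by combining known results is $4/3$. We also prove the conjecture exactly for graphs attaining the edge bound given by their Colin de Verdière parameter $\nu$, and up to an error $\sqrt{2D}$ for graphs that are $D$ edges short of that bound. The proofs rest on transversality between a space of sparse matrices and the variety of low-rank matrices. Transversality allows a vertex to be removed like a latent variable, with its edges passed on to its neighbors.

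## 1. Introduction and setup

Sparsity and low rank are competing restrictions on a matrix. The zero pattern of a symmetric matrix is described by a graph, and the minimum rank problem asks how small the rank can be once the graph is fixed. Graphs with few edges tend to force large rank, while graphs with many edges tend to permit small rank. One therefore expects that a graph and its complement cannot both force large rank.

**The complement conjecture.** Let $G$ be a graph on $n$ vertices, with complement $\bar G$. The minimum rank $\operatorname{mr}(G)$ is the least rank of a real symmetric matrix whose off-diagonal entry $(u,v)$ is nonzero exactly when $uv$ is an edge. Requiring positive semidefiniteness gives $\operatorname{mr}_+(G)$. The graph complement conjecture, which dates from a 2006 workshop at the American Institute of Mathematics (see [1]), states that
$$\operatorname{mr}(G)+\operatorname{mr}(\bar G)\le n+2. \tag{1.1}$$
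Colin de Verdière's parameter $\nu(G)$ [5], defined in Section 2, satisfies $\operatorname{mr}(G)\le \operatorname{mr}_+(G)\le n-\nu(G)$. The following stronger conjecture was proposed in [1]:
$$\nu(G)+\nu(\bar G)\ge n-2. \tag{1.2}$$
The weak form of the problem asks for the smallest coefficient of $n$ that can be proved in (1.1).

**Our setup.** Our approach has parallels with two ideas from the analysis of latent-variable graphical models by Chandrasekaran, Parrilo and Willsky [4]. The first is that removing a variable by a Schur complement creates interactions among its neighbors. The second is that the relation between sparse and low-rank structure is governed by transversality of tangent spaces, a condition that is stable when those spaces move.

In [4] these ideas serve to separate the latent interactions from the direct ones. Here transversality appears as the Strong Arnold Property, and vertices are removed by compression along edges. When a vertex is removed, all of its edges except those to one maximal clique of neighbors are reassigned to the remaining graph. Transversality ensures that a matrix of large nullity for the smaller graph lifts to the original graph.

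**Contributions.** Our first contribution, in Section 3, is this elimination rule. We pair it with a criterion for constructing a low-rank matrix for the complement. The two apply in opposite situations. If the neighborhood of a vertex is far from a clique, its elimination loses few edges. If the neighborhood is close to a clique, the vertex is easy to accommodate in the matrix for the complement.

Our main result, in Section 4, balances these two effects. If (1.2) fails by $s$, then $G$ and $\bar G$ each have at least $\binom{s+1}{2}$ fewer edges than their values of $\nu$ would otherwise allow. Since the two graphs together contain every pair of vertices, we obtain
$$\nu(G)+\nu(\bar G)+\sqrt{\tfrac23\,\nu(G)\,\nu(\bar G)}\ \ge\ n-2 .$$
This gives (1.1) with $n$ replaced by $\frac{4+\sqrt6}{5}\,n<1.29n$. The square-root term is the gap between our result and the conjecture.

**Related previous work.** Barioli, Fallat, Gupta and Li [2] proved the weak form with coefficient $1+1/\sqrt2$. They obtained $\sqrt2$ assuming that $\nu(G)$ is at least the minimum degree of $G$, a statement since proved by Hall [6].

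Hall's theorem can also be combined with the sequential construction of Lovász, Saks and Schrijver [10]. This gives $\nu(\bar G)\ge n-2\nu(G)-O(1)$, and hence the coefficient $4/3$. We regard that bound as known and take it as the benchmark.

Sinkovic and van der Holst [12] bounded the minimum rank of $\bar G$ in terms of the tree-width of $G$. The tree-width analogue of (1.2) is proved in [8], and upper bounds on $\nu(G)+\nu(\bar G)$ are studied in [3]. McCarty [11] observed, for the related parameter $\mu$, that an edge bound implies a weak complement inequality.

Among our tools, the compression operation is due to Kelmans [9] and the relaxed parameter $\tau$ is due to van der Holst [7]. Transferring transversality through a limit is the method used in [5] to prove minor monotonicity.

**Outline.** Section 2 states the problem and recalls the geometry. Section 3 develops the consequences of transversality, Section 4 states the main results, and Section 5 contains the proofs. Section 6 gives examples, and Section 7 discusses what remains open. The proofs use only linear algebra and the implicit function theorem.

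## 2. Problem statement and background

Graphs are finite and simple, and $e(G)$ is the number of edges. For a graph $G$ with vertex set $V$, let
$$\mathcal S(G)=\{A=A^T\in\mathbb R^{V\times V} : A_{uv}=0 \text{ for all distinct nonadjacent } u,v\}.$$
Let $\Omega(G)$ be the subspace of $\mathcal S(G)$ with zero diagonal. In the trace inner product, $\mathcal S(G)^\perp=\Omega(\bar G)$. We write $\operatorname{Sym}(K)$ for the space of symmetric bilinear forms on a subspace $K$.

### 2.1. Problem statement

**Definition 2.1.** A matrix $A\in\mathcal S(G)$ is a *certificate* for $G$ if the following conditions hold:

1. $A\succeq0$.
2. The only $X\in\Omega(\bar G)$ with $AX=0$ is $X=0$.

A certificate is *faithful* if $A_{uv}\ne0$ for every edge $uv$. We denote by $\tau(G)$ the largest nullity of a certificate, and by $\nu(G)$ the largest nullity of a faithful certificate.

Condition 2 is the Strong Arnold Property. The parameter $\tau$ is usually written $\nu^=$.

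*Goal.* We seek an upper bound on the *shortfall*
$$s(G)=n-2-\nu(G)-\nu(\bar G).$$
Conjecture (1.2) says that $s(G)\le0$.

*Our approach.* We work with $\tau$, for which entries on edges may vanish, and restore faithfulness at the end. This costs at most one unit of nullity for each graph, which corresponds to the constant $2$ in (1.2).

### 2.2. Tangent spaces and the Schur complement

Let $A\succeq0$ have kernel $K$. The tangent space at $A$ to the variety of symmetric matrices of rank at most $\operatorname{rank}A$ is
$$T(A)=\{E=E^T: x^TEy=0\text{ for all }x,y\in K\}.$$
Its orthogonal complement is $\{X=X^T: AX=0\}$.

Suppose that $A$ lies in a subspace $\mathcal L$ of symmetric matrices. We call $A$ *transversal in* $\mathcal L$ if $\mathcal L+T(A)$ contains every symmetric matrix. This is equivalent to surjectivity of the restriction map
$$\rho_A:\mathcal L\to\operatorname{Sym}(K),\qquad E\mapsto E|_K .$$
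Transversality is therefore invariant under an invertible linear change of variables. Taking orthogonal complements shows that, for $\mathcal L=\mathcal S(G)$, it is exactly condition 2 above.

Write matrices in block form with respect to $K^\perp\oplus K$. For $B$ near $A$, the block $B_{11}$ is positive definite, and we may define
$$\Phi(B)=B_{22}-B_{21}B_{11}^{-1}B_{12}. \tag{2.1}$$
We use three standard facts:

- $B$ is congruent to $B_{11}\oplus\Phi(B)$.
- $\Phi(A)=0$, and the derivative of $\Phi$ at $A$ is $E\mapsto E|_K$.
- If $\Phi(B)=0$, then $\ker B=\{(-B_{11}^{-1}B_{12}z,\ z):z\in K\}$.

## 3. Transversality

This section states the tools used in the main theorem. They are proved in Section 5.1.

### 3.1. Exact and relaxed patterns

A certificate can be made faithful by a perturbation whose Schur complement has rank one.

**Lemma 3.1.** *Every graph satisfies $\tau(G)-1\le\nu(G)\le\tau(G)$.*

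### 3.2. Compression along an edge

Let $uv$ be an edge of $G$. The *compression* $G_{v\to u}$ is obtained by replacing $vw$ with $uw$ for every $w\ne u$ that is adjacent to $v$ but not to $u$. The vertex $v$ keeps its edges to $u$ and to their common neighbors. Unlike contraction, this operation preserves the number of edges.

**Lemma 3.2.** *The parameter $\tau$ has the following properties:*

1. $\tau(K_r)=r$.
2. *If $H$ is a subgraph of $G$, then $\tau(H)\le\tau(G)$.*
3. *If $uv$ is an edge of $G$, then $\tau(G_{v\to u})\le\tau(G)$.*

### 3.3. Eliminating a vertex

Repeated compression gives the elimination rule described in the introduction.

**Proposition 3.3.** *Let $v$ be a vertex of $G$ with neighborhood $S$, and let $C$ be an inclusion-maximal clique of $G[S]$. There is a graph $G'$, obtained from $G-v$ by adding edges inside $S$, such that*
$$\tau(G')\le\tau(G),\qquad e(G')=e(G)-|C|.$$

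If $S$ is empty, then so is $C$. We apply the rule to vertices of small degree, which the next result supplies.

**Proposition 3.4.** *Every graph $G$ with at least one vertex has a vertex of degree at most $\tau(G)-1$.*

Together with Lemma 3.1, this is Hall's theorem [6]. We need the version for $\tau$, and compression gives a short proof of it.

### 3.4. A certificate for the complement

In a graph with ordered vertices, let $N^-(v)$ denote the set of neighbors that precede $v$. The following criterion refines the sequential construction of [10] by taking account of overlaps between neighborhoods.

**Proposition 3.5.** *Let $H$ be a graph with ordered vertices, and let $m$ be a positive integer. Suppose that every edge $yu$ with $y<u$ satisfies*
$$\bigl|N^-(y)\cup\{z\in N^-(u):z<y\}\bigr|<m. \tag{3.1}$$
*Then $\tau(\bar H)\ge|V(H)|-m$.*

## 4. Bounds for a graph and its complement

### 4.1. Main results

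For a graph $G$ on $n$ vertices, define
$$D(G)=\nu(G)\,n-\binom{\nu(G)+1}{2}-e(G).$$
Hall's theorem, applied repeatedly to subgraphs, implies that $D(G)\ge0$. Our main result shows that the slack in this inequality controls the shortfall.

**Theorem 4.1.** *Let $G$ be a graph on $n\ge2$ vertices, and let $s=s(G)$.*

Assumption: *$s\ge0$. (Otherwise (1.2) holds with strict inequality.)*

Conclusions:

1. $\binom{s+1}{2}\le\min\{D(G),D(\bar G)\}$.
2. $(3s+2)(s+1)\le 2\,\nu(G)\,\nu(\bar G)$.

The first conclusion gives (1.2), and hence (1.1), whenever $D(G)=0$ or $D(\bar G)=0$. The second gives a bound for all graphs.

**Corollary 4.2.** *Every graph $G$ on $n\ge2$ vertices satisfies*
$$\nu(G)+\nu(\bar G)\ge\frac{6-\sqrt6}{5}\,(n-2),$$
*and consequently*
$$\operatorname{mr}(G)+\operatorname{mr}(\bar G)\le\operatorname{mr}_+(G)+\operatorname{mr}_+(\bar G)\le\frac{4+\sqrt6}{5}\,n+2 .$$

### 4.2. Scaling regimes

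We compare these results with the benchmark from Section 1, which reads $s(G)\le\min\{\nu(G),\nu(\bar G)\}+O(1)$.

*Linear nullity.* Suppose that $\nu(G)\sim\alpha n$ and $\nu(\bar G)\sim\beta n$, with $\alpha,\beta>0$. The benchmark gives $1-\alpha-\beta\le\min\{\alpha,\beta\}$, whereas Theorem 4.1 gives
$$1-\alpha-\beta\le\sqrt{2\alpha\beta/3}.$$
The new bound is stronger precisely when $2/3<\alpha/\beta<3/2$. This range contains the balanced case, which determines the coefficient in the weak conjecture.

*Nearly maximal edge count.* Suppose that $\nu(G)\to\infty$ and $D(G)=o(\nu(G)^2)$, with no restriction on $n$. Then $s(G)\le\sqrt{2D(G)}$, so
$$\operatorname{mr}_+(\bar G)\le(1+o(1))\,\nu(G).$$
This is the conjectured coefficient. The benchmark gives only $2\nu(G)+O(1)$ here.

## 5. Proofs

### 5.1. Proofs of Section 3

*Proof of Lemma 3.1.* The upper bound is immediate. For the lower bound, let $A$ be a certificate with kernel $K$ of dimension $k=\tau(G)$. We may assume $k\ge2$, since a positive-definite faithful certificate always exists. Let $\sigma$ be a linear right inverse of $\rho_A:\mathcal S(G)\to\operatorname{Sym}(K)$.

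Rank-one forms span $\operatorname{Sym}(K)$, so the matrices
$$E=\sigma(qq^T)+Z,\qquad q\in K,\quad Z\in\ker\rho_A,$$
span $\mathcal S(G)$. For each edge $uv$, the entry $E_{uv}$ is therefore a nonzero polynomial in $(q,Z)$. Fix $q\neq0$ and $Z$ such that all these entries are nonzero.

Consider the following equation for $Y\in\operatorname{Sym}(K)$:
$$\Phi(A+tE+\sigma(Y))-t\,qq^T=0 .$$
At $(t,Y)=(0,0)$ the left side vanishes, its derivative in $Y$ is the identity, and its derivative in $t$ is zero. The implicit function theorem gives a solution $Y(t)=O(t^2)$. Put $B_t=A+tE+\sigma(Y(t))$.

For small $t>0$, the matrix $B_t\in\mathcal S(G)$ is positive semidefinite of nullity $k-1$, because $\Phi(B_t)=t\,qq^T$. Its edge entries are $A_{uv}+tE_{uv}+O(t^2)$, and so are nonzero. Finally, $X\mapsto AX$ is injective on $\Omega(\bar G)$, and injectivity persists when $A$ is replaced by $B_t$. Thus $B_t$ is a faithful certificate. ∎

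*Proof of Lemma 3.2.*

*Part 1.* The zero matrix is a certificate for $K_r$.

*Part 2.* Adding an edge enlarges $\mathcal S(H)$, so a certificate remains a certificate. When an isolated vertex is added, replace $A$ by $A\oplus[1]$. The kernel is unchanged and the restriction map remains surjective.

*Part 3.* Identify symmetric matrices with quadratic forms. Then $\mathcal S(G)$ is spanned by the squares $x_w^2$ and the products $x_wx_z$ over edges $wz$. Write $G'=G_{v\to u}$, and let $P$ be the set of vertices $w\ne u$ that are adjacent in $G$ to $v$ but not to $u$.

Define a linear map $\phi_t$ on $\mathcal S(G')$ by
$$\phi_t(x_wx_u)=x_w(x_u+tx_v)\qquad(w\in P),$$
with all other basis monomials fixed. Let $\mathcal L_t$ be its image. Note that $\phi_0$ is the identity.

For $t\ne0$, the invertible substitution $x_v\mapsto x_u+tx_v$ carries $\mathcal S(G)$ onto $\mathcal L_t$. Indeed:

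- It preserves the span of $x_u^2,\ x_ux_v,\ x_v^2$. All three are present because $uv$ is an edge.
- For a common neighbor $w$, it preserves the span of $x_wx_u$ and $x_wx_v$.
- For $w\in P$, it sends $x_wx_v$ to $x_w(x_u+tx_v)$.
- It fixes every other basis monomial.

Let $A$ be a certificate for $G'$ with kernel $K$, and define $\Phi$ by (2.1). The map $(t,B)\mapsto\Phi(\phi_tB)$, for $B\in\mathcal S(G')$, vanishes at $(0,A)$. Its derivative in $B$ at that point is the surjection $\rho_A$. Hence for small $t$ there are matrices $B_t\to A$ with $\Phi(\phi_tB_t)=0$.

The matrix $A_t=\phi_tB_t\in\mathcal L_t$ is positive semidefinite of nullity $\dim K$. Identify $\ker A_t$ with $K$ by the formula in Section 2.2. Under this identification, the maps
$$\mathcal S(G')\to\operatorname{Sym}(K),\qquad E\mapsto(\phi_tE)|_{\ker A_t},$$
converge to $\rho_A$. They are therefore surjective for small $t$, and so $A_t$ is transversal in $\mathcal L_t$. Undoing the substitution for one small $t\neq0$ gives a certificate for $G$ of nullity $\dim K$. ∎

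*Proof of Proposition 3.3.* Write $C=\{c_1,\dots,c_r\}$, and compress $v$ into $c_1,\dots,c_r$ in turn. At step $i$, each current neighbor $z\ne c_i$ of $v$ that is not adjacent to $c_i$ has its edge $vz$ replaced by $c_iz$.

Every new edge lies inside $S$ and has an endpoint that has just left the neighborhood of $v$. Thus adjacency among the remaining neighbors of $v$ never changes. All of $C$ stays adjacent to $v$, so each compression is along an edge.

By maximality, every vertex of $S\setminus C$ is nonadjacent to some member of $C$. After the last step, the neighborhood of $v$ is therefore exactly $C$. Deleting $v$ now removes $|C|$ edges. By Lemma 3.2, none of these operations increases $\tau$. ∎

*Proof of Proposition 3.4.* We prove the following statement by induction on $|V\setminus Q|$.

> If $Q\subsetneq V$ is a clique, possibly empty, and every vertex outside $Q$ has degree at least $r$, then $\tau(G)\ge r+1$.

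The proposition is the case $Q=\varnothing$.

For $u\in Q$, let $O(u)$ be its set of neighbors outside $Q$. If $O(u)$ and $O(v)$ are incomparable under inclusion, compress $v$ into $u$. This replaces the two sets by their union and their intersection, and so strictly increases $\sum_{u\in Q}|O(u)|^2$. It preserves the clique $Q$ and all degrees outside $Q$. After finitely many such steps, the sets $O(u)$ form a chain.

Delete the vertices $u\in Q$ with $O(u)=\varnothing$, and continue to call the remaining clique $Q$. The degrees outside $Q$ are unchanged, and $\tau$ has not increased. Some vertex $q\notin Q$ is adjacent to all of $Q$: take an element of the smallest set in the chain, or any vertex if $Q$ is empty.

If $q$ is the only vertex outside $Q$, then $Q\cup\{q\}$ is a clique of size $\deg(q)+1\ge r+1$, and Lemma 3.2 applies. Otherwise, apply the induction hypothesis to the clique $Q\cup\{q\}$. ∎

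*Proof of Proposition 3.5.* We choose vectors $b_y\in\mathbb R^m$ in the given order, so that:

- **(a)** $b_y\perp b_z$ for every edge $yz$.
- **(b)** For each $u$, the vectors $b_z$ with $z\in N^-(u)$ are linearly independent.

Suppose that the vectors preceding $b_y$ have been chosen. Let $F_y$ be the orthogonal complement of $\{b_z:z\in N^-(y)\}$. For each later neighbor $u$ of $y$, let
$$W_u=\operatorname{span}\{b_z:z\in N^-(u),\ z<y\}.$$
By (3.1), $F_y$ contains a nonzero vector orthogonal to $W_u$. Such a vector does not lie in $W_u$, so $F_y\cap W_u$ is a proper subspace of $F_y$. We may therefore choose $b_y\in F_y$ outside all of the finitely many spaces $W_u$. These choices give (a) and (b).

The Gram matrix $B$ of these vectors is positive semidefinite and has rank at most $m$. By (a), it belongs to $\mathcal S(\bar H)$.

Suppose that $X\in\Omega(H)$ is nonzero and $BX=0$. Then $\sum_zX_{zu}b_z=0$ for every $u$. Let $u$ be the last vertex whose column in $X$ is nonzero. Since $X$ is symmetric, this column is supported on $N^-(u)$, which contradicts (b). Hence $B$ is a certificate for $\bar H$. ∎

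### 5.2. Proof strategy for Theorem 4.1

Put $k=\tau(G)$, and eliminate vertices of degree at most $k-1$ one at a time. Each elimination loses at most $k-1$ edges, and we record how much it saves relative to this allowance.

A vertex with a small saving has a neighborhood close to a clique, so it satisfies (3.1) with $m$ close to $k$. Vertices with large savings can be deleted, at a cost of one unit of nullity each. If the complement has no certificate of large nullity, every trade-off between these two options must fail. This forces the total saving to be quadratic in the shortfall.

### 5.3. The elimination sequence

Write $f(r)=rn-\binom{r+1}{2}$. The next proposition is the version of our first conclusion for $\tau$.

**Proposition 5.1.** *Let $G$ have $n$ vertices. Put $k=\tau(G)$, $\ell=\tau(\bar G)$ and $d=n-k-\ell$. If $d\ge0$, then*
$$e(G)\le f(k-1)-\binom{d+1}{2}. \tag{5.1}$$

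*Proof.* Set $G_n=G$. For $i=n,\dots,1$, choose a vertex $v_i$ of minimum degree in $G_i$, and let $S_i$ be its neighborhood in $G_i$.

Let $p_i$ be the maximum degree of the complement of $G_i[S_i]$. Choose a maximal clique $C_i$ of $G_i[S_i]$ containing a vertex that attains this maximum. If $S_i$ is empty, put $p_i=0$ and $C_i=\varnothing$. Obtain $G_{i-1}$ by applying Proposition 3.3 to $v_i$ and $C_i$.

We have $\tau(G_i)\le k$ for all $i$, so Proposition 3.4 gives $|S_i|\le k-1$. The clique $C_i$ omits the $p_i$ non-neighbors of the chosen vertex. Hence
$$x_i:=k-1-|C_i|\ \ge\ p_i . \tag{5.2}$$

*Step 1: counting edges.* Proposition 3.3 gives $e(G)=\sum_i|C_i|$. For $i\le k$ we use $|C_i|\le i-1$. Thus
$$e(G)\le\binom k2+(n-k)(k-1)-\sum_{i>k}x_i=f(k-1)-\sum_{i>k}x_i. \tag{5.3}$$

*Step 2: constructing certificates for the complement.* Let $H$ be the union of $G_1,\dots,G_n$, with the vertex order $v_1<\dots<v_n$. Then $G\subseteq H$. An edge of $G_i$ persists until one of its endpoints is eliminated, so in $H$ we have $N^-(v_i)=S_i$.

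For $y\in S_i$, consider the set
$$R(y,i)=N^-(y)\cup\{z\in S_i:z<y\}.$$
If $i\le k$, then $|R(y,i)|<k$, because all its elements precede $y$. If $i>k$, note that each element of $R(y,i)\setminus N^-(y)$ is a non-neighbor of $y$ in $G_i[S_i]$. Since $|N^-(y)|\le k-1$, (5.2) gives
$$|R(y,i)|\le k-1+p_i<k+x_i. \tag{5.4}$$

Arrange the numbers $x_i$ with $i>k$ as $x_{(1)}\ge x_{(2)}\ge\cdots$. They are nonnegative, and there are $n-k\ge d$ of them. Fix $j$ with $0\le j<d$, and let $J$ consist of the $j$ vertices corresponding to $x_{(1)},\dots,x_{(j)}$.

Deleting vertices only shrinks the sets $R(y,i)$. By the two bounds above, $H-J$ satisfies (3.1) with $m=k+x_{(j+1)}$. The complement of $H-J$ is a subgraph of $\bar G$. Proposition 3.5 and Lemma 3.2 now give
$$\ell\ge n-j-k-x_{(j+1)},\qquad\text{that is,}\qquad x_{(j+1)}\ge d-j .$$
Summing over $j=0,\dots,d-1$ yields $\sum_{i>k}x_i\ge\binom{d+1}{2}$. Together with (5.3), this proves (5.1). ∎

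### 5.4. Proof of Theorem 4.1 and Corollary 4.2

Put $a=\nu(G)$ and $b=\nu(\bar G)$, and let $k,\ell,d$ be as in Proposition 5.1.

*Proof of Theorem 4.1.* By Lemma 3.1, $k-1\le a$ and $\ell-1\le b$. Hence $d\ge s\ge0$, and Proposition 5.1 applies to both $G$ and $\bar G$.

The function $f$ is nondecreasing on $\{0,\dots,n\}$, since $f(r)-f(r-1)=n-r$. Therefore
$$\binom{s+1}{2}\le\binom{d+1}{2}\le f(k-1)-e(G)\le f(a)-e(G)=D(G).$$
The same holds for $\bar G$, which proves the first conclusion.

For the second conclusion, add the inequalities (5.1) for $G$ and $\bar G$:
$$\binom n2\le(k+\ell-2)\,n-\binom k2-\binom\ell2-d(d+1).$$
Substitute $n=k+\ell+d$ and
$$\binom n2=\binom k2+\binom\ell2+\binom d2+k\ell+(k+\ell)d .$$
After cancellation, the inequality becomes
$$\frac{3d^2+5d}{2}\le k\ell-k-\ell .$$
Equivalently, $(3d+2)(d+1)\le2(k-1)(\ell-1)$. Since $0\le s\le d$ and $k,\ell\ge1$, we conclude that $(3s+2)(s+1)\le2ab$. ∎

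*Proof of Corollary 4.2.* If $s\ge0$, Theorem 4.1 gives $3s^2\le2ab\le(a+b)^2/2$. Thus $s\le(a+b)/\sqrt6$, an inequality that also holds when $s<0$. It follows that
$$n-2=a+b+s\le\Bigl(1+\frac1{\sqrt6}\Bigr)(a+b),$$
which is the first assertion. For the second,
$$\operatorname{mr}_+(G)+\operatorname{mr}_+(\bar G)\le2n-(a+b)\le\frac{4+\sqrt6}{5}\,n+\frac{2(6-\sqrt6)}{5},$$
and the last constant is less than $2$. ∎

## 6. Examples

### 6.1. Chordal structure

Order a chordal graph $H$ so that every set $N^-(u)$ is a clique. The set in (3.1) is then $N^-(y)$, so $m$ can be taken to be the clique number. Applying this to a chordal supergraph of $G$ and using Lemma 3.1 gives
$$\nu(\bar G)\ge n-\operatorname{tw}(G)-2,$$
which recovers the bound of [12]. Proposition 5.1 extends this argument to neighborhoods that are only close to cliques.

The path on four vertices is self-complementary and has $\nu=1$. It has $s=0$ and $D=0$, and it attains equality in both conclusions of Theorem 4.1.

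### 6.2. Complete bipartite graphs

The graph $K_{r,r}$ shows where our argument loses information. Eliminate the vertices of one side in turn. Each of the first $r-1$ eliminations makes one more vertex of the other side adjacent to all of that side. The corresponding numbers $p_i$ are $r-1,r-2,\dots,1$, which is the least favorable profile in Step 2.

However, all these vertices have the same neighborhood, and it is a clique in $H$. Later eliminations have filled the gaps counted in (5.4), and our estimate takes no credit for this.

## 7. Discussion

We have used the stability of transversal intersections to eliminate vertices while keeping track of their edges. This bounds the shortfall in the graph complement conjecture by the slack in the edge bound for $\nu$, and it gives the coefficient $(4+\sqrt6)/5$ for all graphs. Conjectures (1.1) and (1.2) remain open, as do their versions with error $o(n)$.

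Two questions arise from the proof. The first is whether the elimination order can be chosen to exploit the filling seen in Section 6.2. A larger coefficient of $d^2$ in (5.1) would immediately improve Corollary 4.2.

The second is purely combinatorial. Let $c(G)$ be the largest clique size obtainable from $G$ by compressions along edges. Is $c(G)+c(\bar G)\ge n$ for every graph? By Lemmas 3.1 and 3.2, a positive answer would prove (1.2).
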